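# A Short Proof of Over-provisioning for a Mixture of Information Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal is easier to interpret when its source is known. How many anonymous signals is that knowledge worth? Immorlica, Lucier, Mukhin, Thomas and Xu (2026) study this question for binary states and signals with no fake data. Their over-provisioning theorem bounds the dominance ratio of a *source-aware* learner over a *source-blind* one by $O(1/\varepsilon)$ when the average source is $\varepsilon$ away from uninformative. We give a short, self-contained proof with the same explicit bounds. Both learners are asked to guess the state, and one elementary two-sided inequality bounds their errors. The proof needs no mean-preserving spreads, no reduction to a worst-case distribution, and no theory of Rényi divergences.

## 1 Introduction

A shopper who reads signed reviews can weigh each one by its author's reliability. A shopper who sees only a tally of recommendations cannot, although she may have many more of them. Immorlica et al. (2026) model this trade-off by drawing a fresh signaling scheme for every sample from a known distribution. A source-aware learner sees each scheme along with its signal, while a source-blind learner sees the signals alone.

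Their main result, Theorem 7.3 of that paper, limits the number of blind samples that $n$ aware samples can Blackwell dominate. Dominance is a claim about every decision problem, so a single problem suffices to refute it. This suggests a direct approach:

> *Is there one simple decision problem that already yields the full over-provisioning bound?*

We show that guessing the state is such a problem. Suppose the average source is correct with probability $x$ in state $0$ and $y$ in state $1$, and put

$$\alpha=2-x-y,\qquad \beta=\sqrt{x(1-y)}+\sqrt{y(1-x)}.\tag{1}$$

For nonnegative numbers $a_i,b_i$,

$$\prod_i\min(a_i,b_i)\;\le\;\min\Big(\prod_i a_i,\ \prod_i b_i\Big)\;\le\;\prod_i\sqrt{a_ib_i}.\tag{2}$$

Apply (2) to the likelihoods of a string of signals in the two states, and sum over strings. The left inequality shows that an aware learner with $n$ samples errs with probability at least $\alpha^n/2$. The right one shows that a blind learner with $m$ samples errs with probability at most $\beta^m/2$. Dominance therefore forces $\alpha^n\le\beta^m$, which is the theorem's first bound. Its second bound, in terms of $\varepsilon$, follows from Cauchy–Schwarz and the concavity of the logarithm.

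The original proof, the only earlier one we know, has four stages.

1. It uses Blackwell's theorem to show that a mean-preserving spread of the sources benefits an aware learner.
2. It reduces to distributions on three extreme sources.
3. It applies the Rényi-divergence formula for the dominance ratio of Mu et al. (2021). The direction needed rests on additivity and the data-processing inequality.
4. It optimizes the resulting expression by two derivative computations.

Here (2) replaces the first three stages, and two short estimates replace the fourth. No outside result on the comparison of experiments is used. The first stage is of independent interest, and we do not reprove it.

**Related Work.** The model, the theorem and the example in Proposition 5.2 are due to Immorlica et al. (2026). The dominance ratio is due to Mu et al. (2021). Comparing repeated experiments through their error probabilities goes back to Chernoff (1952), and was developed in economics by Moscarini and Smith (2002).

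Our inequalities are classical. Once summed, the right half of (2) is the Bhattacharyya bound (see Kailath, 1967), and the left half is the standard bound on the total variation distance between product measures. The Cauchy–Schwarz step is the usual comparison of total variation with Hellinger affinity (Kraft, 1955). Our contribution is to observe that these suffice, because the no-fake-data condition makes the lower bound affine in each source.

The supplementary tightness argument uses the known criterion for an erasure experiment to dominate another experiment (see Makur and Singh, 2023, equation (1)). Azrieli (2014) earlier compared an erasure experiment with a symmetric binary one in large samples.

**Paper Organization.** Sections 2 and 3 give the definitions. Section 4 states the error bounds, Section 5 states the theorem, and Section 6 concludes. Appendix A treats larger state and signal spaces. Proofs are in Appendix B, where B.1 and B.2 form the entire proof of the theorem.

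## 2 Model and Preliminaries

### 2.1 Signaling Schemes

The state is $\theta\in\{0,1\}$. A *signaling scheme* $P$ is a pair of distributions $(P_0,P_1)$ on a common space of realizations. In state $\theta$, the learner observes a draw from $P_\theta$. We write $P\otimes Q$ for observing $P$ and $Q$ independently given the state, and $P^{\otimes n}$ for $n$ such observations of $P$.

A scheme with realizations in $\{0,1\}$ is written $\pi=(p_{00},p_{11})$, where $p_{\theta\omega}$ is the probability of realization $\omega$ in state $\theta$. The *no-fake-data* domain is

$$\mathcal P_\triangle=\{(p_{00},p_{11})\in[0,1]^2:\ p_{00}+p_{11}\ge1\}.$$

### 2.2 Learning and Information Models

Let $\Pi$ be any probability distribution on $\mathcal P_\triangle$, with mean $(x,y)$. To generate a sample, draw a source $\pi\sim\Pi$ independently of the state, and then draw a realization $\omega$ from $\pi$. The *source-aware* scheme $A(\Pi)$ reports $(\pi,\omega)$, and the *source-blind* scheme $B(\Pi)$ reports $\omega$. By the law of total probability, $B(\Pi)$ is the binary scheme $(x,y)$.

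## 3 Background: The Blackwell Order

A decision problem consists of a prior, a set of actions, and a utility depending on the action and the state.

**Definition 3.1** (Blackwell, 1953). $P$ *Blackwell dominates* $Q$, written $P\succeq Q$, if in every decision problem the optimal expected utility under $P$ is at least that under $Q$.

If $Q$ is a garbling of $P$, meaning that it can be simulated from $P$ without knowing the state, then $P\succeq Q$: simulate $Q$ and act on the result.

**Definition 3.2** (Mu et al., 2021). The *dominance ratio* is

$$P/Q=\sup\{m/n:\ P^{\otimes n}\succeq Q^{\otimes m}\},$$

where $m$ and $n$ range over the positive integers.

## 4 Source-Aware and Source-Blind Learning: Guessing the State

Consider the problem of guessing the state under the uniform prior, with utility $1$ for a correct guess and $0$ otherwise. Let $\operatorname{err}(P)$ be twice the smallest probability of a wrong guess under $P$. By Definition 3.1,

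$$P\succeq Q\quad\Longrightarrow\quad\operatorname{err}(P)\le\operatorname{err}(Q).\tag{3}$$

It is optimal to guess the state with the larger likelihood. Hence, when there are finitely many realizations $w$,

$$\operatorname{err}(P)=\sum_w\min\big(P_0(w),P_1(w)\big).\tag{4}$$

**Lemma 4.1.** *Let $\Pi$ be a distribution on $\mathcal P_\triangle$ with mean $(x,y)$, and define $\alpha,\beta$ by (1). For every $n\ge1$,*

$$\operatorname{err}\big(A(\Pi)^{\otimes n}\big)\ge\alpha^n\qquad\text{and}\qquad\operatorname{err}\big(B(\Pi)^{\otimes n}\big)\le\beta^n.$$

## 5 The Value of Many Sources

### 5.1 Over-provisioning Theorem

Comparing the two error bounds gives the main result.

**Theorem 5.1** (Over-provisioning; Immorlica et al., 2026). *Let $\Pi$ be a distribution on $\mathcal P_\triangle$ with mean $(x,y)$, where $1<x+y<2$. Then*

$$A(\Pi)/B(\Pi)\le\frac{\log(2-x-y)}{\log\big(\sqrt{x(1-y)}+\sqrt{y(1-x)}\big)}.$$

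*If also $x+y\ge1+\varepsilon$ for some $\varepsilon>0$, then*

$$A(\Pi)/B(\Pi)\le\frac{2\log(1-\varepsilon)}{\log(1-\varepsilon^2)}\le2+\frac2\varepsilon.$$

The condition $1<x+y<2$ is implicit in the original statement, whose first formula is undefined otherwise. It cannot be dropped. If $x+y=1$ then $B(\Pi)$ is uninformative, and if $x+y=2$ then $A(\Pi)$ reveals the state. In both cases $A(\Pi)\succeq B(\Pi)^{\otimes m}$ for every $m$, so the ratio is infinite.

### 5.2 Tightness and Interpretation

Immorlica et al. give numerical evidence that their bound is nearly tight. The bound in terms of $\varepsilon$ is in fact attained, so no other decision problem could improve it.

**Proposition 5.2.** *For $0<\varepsilon<1$, let $\Pi^*$ put mass $\varepsilon$ on $(1,1)$ and mass $(1-\varepsilon)/2$ on each of $(1,0)$ and $(0,1)$. Its mean has $x=y=(1+\varepsilon)/2$, and*

$$A(\Pi^*)/B(\Pi^*)=\frac{2\log(1-\varepsilon)}{\log(1-\varepsilon^2)}.$$

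**Remark 5.3.** Theorem 5.1 says that $n$ aware samples *fail to dominate* $m$ blind samples once $m/n>\log\alpha/\log\beta$. Lemma 4.1 adds that the blind learner then guesses the state strictly better.

The informal discussion in Immorlica et al. (2026) also describes the blind samples as Blackwell dominating the aware ones. That is a different claim, and it can fail for all $m$ and $n$. Under $\Pi^*$ and the uniform prior, offer an optional bet that pays $1$ in state $1$ and $-K$ in state $0$, where $K>\big(\frac{1+\varepsilon}{1-\varepsilon}\big)^m$. The blind learner's likelihood ratio is always below $K$, so she declines and earns $0$. The aware learner earns a positive amount by betting only when a source $(1,1)$ reports $1$.

## 6 Conclusion

The over-provisioning theorem reduces to a comparison of two error probabilities. With no fake data, a source's guessing error is affine in its parameters. The mean source therefore bounds the aware learner's error from below, just as it bounds the blind learner's error from above.

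## References

Y. Azrieli. Comment on "The law of large demand for information." *Econometrica* 82(1):415–423, 2014.

D. Blackwell. Equivalent comparisons of experiments. *Annals of Mathematical Statistics* 24(2):265–272, 1953.

H. Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. *Annals of Mathematical Statistics* 23(4):493–507, 1952.

N. Immorlica, B. Lucier, Y. Mukhin, C. Thomas, and R. Xu. Learning from a mixture of information sources. arXiv:2609.33214, 2026.

T. Kailath. The divergence and Bhattacharyya distance measures in signal selection. *IEEE Transactions on Communication Technology* 15(1):52–60, 1967.

C. Kraft. Some conditions for consistency and uniform consistency of statistical procedures. *University of California Publications in Statistics* 2, 1955.

A. Makur and J. Singh. Doeblin coefficients and related measures. arXiv:2309.08475, 2023.

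G. Moscarini and L. Smith. The law of large demand for information. *Econometrica* 70(6):2351–2366, 2002.

X. Mu, L. Pomatto, P. Strack, and O. Tamuz. From Blackwell dominance in large samples to Rényi divergences and back again. *Econometrica* 89(1):475–506, 2021.

## A Extending to General Signaling Schemes

The argument also applies to arbitrary finite state and realization spaces, provided the sources agree on the direction of the evidence for some pair of states, say $0$ and $1$. Precisely, suppose there is a set $S$ of realizations such that every source has $p_{1\omega}\ge p_{0\omega}$ for $\omega\in S$ and $p_{1\omega}\le p_{0\omega}$ for $\omega\notin S$. Put

$$x=\mathbb E\sum_{\omega\notin S}p_{0\omega},\qquad y=\mathbb E\sum_{\omega\in S}p_{1\omega}.$$

Then Theorem 5.1 holds with these $x$ and $y$.

To see this, use the guessing problem whose prior is uniform on the two chosen states. We have $\mathbb E\sum_\omega\min(p_{0\omega},p_{1\omega})=2-x-y$, so summing the left half of (2) as in B.1 bounds the aware error below by $\alpha^n$. The blind learner can record only whether each signal lies in $S$. This gives her the binary scheme $(x,y)$, and hence error at most $\beta^m$. The proof in B.2 then applies unchanged.

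## B Omitted Proofs

### B.1 Proof of Lemma 4.1

Fix sources $\pi_i=(x_i,y_i)\in\mathcal P_\triangle$ for $i=1,\dots,n$. For a string $w\in\{0,1\}^n$, let $a_i$ and $b_i$ be the probabilities that $\pi_i$ emits $w_i$ in states $0$ and $1$. Thus

$$(a_i,b_i)=\begin{cases}(x_i,\ 1-y_i)&\text{if }w_i=0,\\(1-x_i,\ y_i)&\text{if }w_i=1.\end{cases}$$

Since $x_i+y_i\ge1$, the smaller entry is $1-y_i$ in the first case and $1-x_i$ in the second.

Sum (2) over all $w$. The two outer sums factor over $i$, and the middle sum is (4). Therefore

$$\prod_{i=1}^n(2-x_i-y_i)\;\le\;\operatorname{err}(\pi_1\otimes\dots\otimes\pi_n)\;\le\;\prod_{i=1}^n\Big(\sqrt{x_i(1-y_i)}+\sqrt{y_i(1-x_i)}\Big).$$

The aware learner sees her sources, which are independent of the state and of each other, and guesses optimally given them. The left inequality gives

$$\operatorname{err}\big(A(\Pi)^{\otimes n}\big)=\mathbb E\big[\operatorname{err}(\pi_1\otimes\dots\otimes\pi_n)\big]\ge\prod_{i=1}^n\mathbb E[2-x_i-y_i]=\alpha^n.$$

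For the blind learner, take every $\pi_i=(x,y)$ in the right inequality. ∎

### B.2 Proof of Theorem 5.1

Let $\delta=x+y-1\in(0,1)$, so that $\alpha=1-\delta$. We have $\beta\ge\alpha>0$, because $x\ge1-y$ and $y\ge1-x$. By Cauchy–Schwarz,

$$\beta^2\le(x+y)\big((1-y)+(1-x)\big)=1-\delta^2<1.$$

If $A(\Pi)^{\otimes n}\succeq B(\Pi)^{\otimes m}$, then (3) and Lemma 4.1 give $\alpha^n\le\beta^m$, that is, $m/n\le\log\alpha/\log\beta$. Hence

$$A(\Pi)/B(\Pi)\le\frac{\log\alpha}{\log\beta}\le h(\delta),\qquad\text{where }h(t)=\frac{2\log(1-t)}{\log(1-t^2)}.$$

This proves the first bound.

For the second, let $L(u)=\log(1+u)/u$. This is the slope of the chord of the logarithm between $1$ and $1+u$, so it is positive and, by concavity, decreasing. Since $\log(1-t)=\log(1-t^2)-\log(1+t)$,

$$h(t)=2+\frac2t\cdot\frac{L(t)}{L(-t^2)}\qquad(0<t<1).$$

The last fraction is positive, at most $1$, and decreasing in $t$. So $\delta\ge\varepsilon$ implies $h(\delta)\le h(\varepsilon)\le2+2/\varepsilon$. ∎

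### B.3 Proof of Proposition 5.2

Here $\alpha=1-\varepsilon$ and $\beta=2\sqrt{x(1-x)}=\sqrt{1-\varepsilon^2}$. Write $Q=B(\Pi^*)^{\otimes m}$. We first show that $\alpha^n\le\operatorname{err}(Q)$ implies $A(\Pi^*)^{\otimes n}\succeq Q$.

By (4), $\nu=\min(Q_0,Q_1)/\operatorname{err}(Q)$ is a probability distribution, and the hypothesis gives $\alpha^n\nu\le Q_\theta$ for both states. In either state, with probability $\alpha^n$ none of the aware learner's $n$ sources is $(1,1)$. In that event she outputs a draw from $\nu$. Otherwise she knows $\theta$, and she outputs a draw from $(Q_\theta-\alpha^n\nu)/(1-\alpha^n)$. Her output has law $Q_\theta$, so $Q$ is a garbling of $A(\Pi^*)^{\otimes n}$.

Now let $m$ be even. Keeping only the strings with $m/2$ ones in (4) gives

$$\operatorname{err}(Q)\ge\binom m{m/2}\big(x(1-x)\big)^{m/2}\ge\frac{\beta^m}{m+1}.$$

Dominance therefore holds for $n=\big\lceil(m\log\beta-\log(m+1))/\log\alpha\big\rceil$. As $m\to\infty$, the ratio $m/n$ tends to $\log\alpha/\log\beta$, which matches the upper bound of Theorem 5.1. ∎
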